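\documentclass{amsart}

\usepackage{latexsym}
\usepackage{amssymb}

\newtheorem{THM}{Theorem}
\newtheorem{Lemma}[THM]{Lemma}
\newtheorem{Prop}[THM]{Proposition}
\newtheorem{Cor}[THM]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[A maximum principle and parabolicity]{A two-point maximum principle and the parabolicity of minimal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Neel's theorem that an embedded minimal surface-with-boundary is parabolic if its Gauss map, outside a compact set, takes values in a hyperbolic subset of the sphere. One application of the second derivative test replaces the coupled Brownian motions of the original proof. As in that proof, completeness must be understood to exclude explosion of Brownian motion. We show by example that the theorem is false otherwise.
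\end{abstract}

\maketitle

\section{Introduction}

A surface-with-boundary is \emph{parabolic} if two bounded harmonic functions with the same boundary values must coincide. Meeks conjectured that every complete minimal graph over a proper subdomain of the plane has this property. Neel~\cite{Neel} deduced the conjecture from a theorem on embedded minimal surfaces whose Gauss map eventually lies in a hyperbolic subset of the sphere: on such a surface, Brownian motion reaches the boundary almost surely. We give a short proof of this theorem (Theorem~\ref{Thm:Main} below), using only textbook facts about Brownian motion.

Neel's argument has two parts. The first, which we keep, shows that a counterexample would contain two pieces with uniformly transverse tangent planes, on each of which Brownian motion can live forever. The second rules this out with the coupling constructed in~\cite{NeelMart}. The distance between the coupled particles is only dominated by a Bessel process of the critical dimension two, and most of the work goes into showing that the particles spend enough time away from the configurations where this comparison is an equality. Our observation is that these configurations disappear if the two points may move \emph{at different speeds}. The resulting strict inequality can be used at a single minimum point, so no coupled process has to be constructed or analyzed.

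Two points in the statement in~\cite{Neel} need care. First, all recurrent surfaces without boundary must be excluded, not just planes; the catenoid satisfies the hypothesis on the Gauss map. Second, the proof there uses that a Brownian path which never meets the boundary lives forever. This is \emph{stochastic completeness} (compare~\cite{NeelArea}), and it holds for all properly immersed minimal surfaces. We prove that the lifetime is finite with no completeness assumption at all. Stochastic completeness is then both necessary and sufficient for Neel's conclusion. In Section~\ref{Sec:Example}, which the proof does not use, we show that metric completeness cannot take its place.

Earlier parabolicity results cover proper surfaces in a halfspace~\cite{CKMR}, proper surfaces above a sublinear graph with hyperbolic Gauss image~\cite{LP}, and graphs over finitely connected domains~\cite{Weitsman}. Impera, Pigola and Setti~\cite[Appendix]{IPS} later gave an analytic argument for graphs, based on the quadratic area bound that Li and Wang~\cite{LiWang} proved for graphs with zero boundary values. No such bound holds in the setting of Theorem~\ref{Thm:Main}, as half of a helicoid shows. Doubling the variables with a small power of the distance is a standard technique~\cite{IshiiLions}, and the reflection below comes from the mirror coupling~\cite{LR}. In related work, Colding and Minicozzi~\cite{CM} show that the square root of the distance to a proper minimal surface without boundary is superharmonic on any disjoint minimal surface. We use none of these results.

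\section{The two-point maximum principle}

We write $m$ for the unit normal of a minimal surface in $\R^3$. Brownian motion $B_t$ has generator $\frac12\Delta$. On a surface without boundary, its \emph{lifetime} $\zeta\in(0,\infty]$ is the limit of its exit times from an exhaustion by compact sets.

We start with some linear algebra. The numbers $\lambda$ and $\mu$ are the two speeds.

\begin{Lemma}\label{Lem:Frames}
Let $0<\delta\leq 1$, and let $m_1,m_2,\alpha\in\R^3$ be unit vectors with $|m_1\cdot m_2|\leq 1-\delta$. There are orthonormal bases $e_1,e_2$ of $m_1^\perp$ and $f_1,f_2$ of $m_2^\perp$, and numbers $\lambda,\mu\in(0,2]$, such that the vectors $w_i=\lambda e_i+\mu f_i$ satisfy
\[
\sum_{i=1}^2\left(2(w_i\cdot\alpha)^2-|w_i|^2\right)\geq 2\delta^3 .
\]
\end{Lemma}

\emph{Proof:} The map $Rw=2(w\cdot\alpha)\alpha-w$ is symmetric and orthogonal with trace $-1$, and the sum in question is $\sum Rw_i\cdot w_i$. Put $a=|m_1\cdot\alpha|$ and $b=|m_2\cdot\alpha|$. For any choice of bases,
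\[
\sum Re_i\cdot e_i=-1-Rm_1\cdot m_1=-2a^2
\quad\text{and likewise}\quad
\sum Rf_i\cdot f_i=-2b^2 .
\]
The planes $R(m_1^\perp)$ and $m_2^\perp$ share a line, so we can arrange that $Re_1=f_1$. Then $(Re_2,Rm_1)$ and $(f_2,m_2)$ are both orthonormal bases of $f_1^\perp$. Changing the sign of $f_2$ if necessary, we get
\[
Re_2\cdot f_2=|Rm_1\cdot m_2|\geq 2ab-(1-\delta).
\]
Thus $\sum Re_i\cdot f_i\geq 2ab+\delta$, and for $\lambda,\mu>0$,
\[
\sum Rw_i\cdot w_i\geq 2\delta\lambda\mu-2(\lambda a-\mu b)^2 .
\]
Take $\lambda=b+\delta$ and $\mu=a+\delta$. The right side becomes
\[
2\delta ab+2\delta^2\left(a+b-(a-b)^2\right)+2\delta^3,
\]
which is at least $2\delta^3$ because $a,b\in[0,1]$. $\Box$

\medskip

Unequal speeds are needed here: if $\alpha=m_1\perp m_2$ and $\lambda=\mu$, no choice of bases makes the sum positive.

\begin{Prop}\label{Prop:Two}
Let $U$ and $V$ be disjoint minimal surfaces in $\R^3$ without boundary, not necessarily complete or connected. Suppose that for some $\delta>0$,
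\[
|m(x)\cdot m(y)|\leq 1-\delta\quad\text{for all $x\in U$ and $y\in V$.}
\]
Then on at least one of the two surfaces, Brownian motion from every starting point has finite lifetime almost surely.
\end{Prop}

\emph{Proof:} Fix $L>0$, and put $p=\delta^3/32$ and $\eta=p^2/L^2$. Let $U'\Subset U$ and $V'\Subset V$ be smoothly bounded open sets. Let $u(x)=\E_x[e^{-\eta\tau}]$, where $\tau$ is the exit time from $U'$. Then $0<u\leq1$, $u=1$ on $\partial U'$, and $\Delta u=2\eta u\leq2\eta$ in $U'$. Define $v$ on $\overline{V'}$ in the same way. We claim that
\begin{equation}\label{Eqn:Phi}
\Phi(x,y)=u(x)+v(y)+L^{-p}|x-y|^p\geq 1\quad\text{on }\overline{U'}\times\overline{V'} .
\end{equation}

If not, $\Phi$ attains a minimum less than $1$ at some $(x,y)$. Necessarily $x\in U'$, $y\in V'$, and $r=|x-y|<L$. Also $r>0$, since the surfaces are disjoint. Apply Lemma~\ref{Lem:Frames} to $m(x)$, $m(y)$ and $\alpha=(x-y)/r$. Let $x_i(s)$ and $y_i(s)$ be the geodesics of $U$ and $V$ leaving $x$ and $y$ with velocities $\lambda e_i$ and $-\mu f_i$, and put $z_i=x_i-y_i$. Then $z_i'(0)=w_i$, and $z_1''(0)+z_2''(0)=0$ because both mean curvatures vanish. Since $|w_i|\leq4$, at $s=0$ we have
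\[\begin{split}
\sum_i\frac{d^2}{ds^2}|z_i|^p
&=pr^{p-2}\sum_i\left(|w_i|^2-(2-p)(w_i\cdot\alpha)^2\right)\\
&\leq pr^{p-2}\left(-2\delta^3+32p\right)=-32p^2r^{p-2}.
\end{split}\]
As $r^{p-2}\geq L^{p-2}$, the second derivative test gives
\[
0\leq\sum_i\frac{d^2}{ds^2}\Phi(x_i,y_i)
\leq\lambda^2\Delta u+\mu^2\Delta v-\frac{32p^2}{L^2}\leq 16\eta-32\eta<0 .
\]
This contradiction proves~\eqref{Eqn:Phi}.

Write $h(x)=\Prob_x(\zeta=\infty)$ on either surface. In~\eqref{Eqn:Phi}, let $U'$ and $V'$ exhaust $U$ and $V$, and then let $L\to\infty$, so that $\eta\to0$. Then $u$ and $v$ tend to $1-h$, and we obtain
\begin{equation}\label{Eqn:Sum}
h(x)+h(y)\leq1\quad\text{for all $x\in U$ and $y\in V$.}
\end{equation}
On the other hand, the Markov property gives $h(x)\leq\Prob_x(\zeta>t)\sup_Uh$ for $x\in U$. Letting $t\to\infty$ gives $h(x)\leq h(x)\sup_Uh$, so $\sup_Uh$ is $0$ or $1$. The same holds on $V$, and by~\eqref{Eqn:Sum} one of the two suprema is $0$. $\Box$

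\section{The maximum principle on embedded surfaces}

Let $M$ be a connected minimal surface, smooth up to its possibly empty boundary, with Gauss map $m:M\to\Sph^2$. Following~\cite{Neel}, we call $M$ \emph{embedded} if its immersion is injective. An open subset of $\Sph^2$ is \emph{hyperbolic} if its complement has positive logarithmic capacity. Spherical Brownian motion almost surely visits such a complement at arbitrarily large times.

We run Brownian motion on the interior of $M$. A path with finite lifetime either hits $\partial M$ at time $\zeta$ or \emph{explodes}, that is, leaves every compact subset of $M$. The surface is \emph{stochastically complete} if explosion has probability zero. Properly immersed minimal surfaces have this property: the coordinates of $B_t$ are martingales with quadratic variation at most $t$, so a path with finite lifetime is almost surely bounded in $\R^3$.

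\begin{THM}\label{Thm:Main}
Let $M$ be an embedded minimal surface-with-boundary, other than a recurrent surface with empty boundary. Suppose that $m$ maps the complement of some compact subset of $M$ into an open hyperbolic set $W\subset\Sph^2$. Then Brownian motion on $M$ has finite lifetime almost surely. In particular, if $M$ is stochastically complete, then Brownian motion almost surely hits $\partial M$ in finite time, and $M$ is parabolic.
\end{THM}

\emph{Proof:} Suppose that, for some starting point, the event $\Omega=\{\zeta=\infty\}$ has positive probability.

Almost every path in $\Omega$ eventually leaves each compact subset of $M$ for good. If $\partial M$ is empty, this is transience. Otherwise, the harmonic function $h(x)=\Prob_x(\zeta=\infty)$ has boundary values $0$, so it is bounded away from $1$ on compact sets, whereas $h(B_t)\to1$ almost surely on $\Omega$ by L\'evy's zero-one law. It follows that $M$ is not a subset of a plane, since planar Brownian motion is recurrent. Hence the Gauss curvature $K$ has isolated zeros in the interior.

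The Gauss map is anti-conformal, so $m(B_t)=\beta(A_t)$, where $\beta$ is a spherical Brownian motion and $A_t=\int_0^t|K(B_s)|\,ds$ is positive for $t>0$. Almost surely on $\Omega$, the path $m(B_t)$ eventually stays in $W$, while $\beta$ does not. Therefore $0<A_\infty<\infty$, and $m(B_t)$ converges to $m_\infty=\beta(A_\infty)$. Any given point of $\Sph^2$ is almost surely missed by $\beta$ at all positive times, so the law of $m_\infty$ on $\Omega$ has no atoms. Its support thus contains two points $n_1\neq\pm n_2$.

Choose $\delta>0$ and open neighborhoods $\Gamma_i$ of $n_i$ such that $|n\cdot n'|\leq1-\delta$ for all $n\in\Gamma_1$ and $n'\in\Gamma_2$. Let $U_i=m^{-1}(\Gamma_i)\setminus\partial M$. These open sets are disjoint in $M$, and hence in $\R^3$ because $M$ is embedded. For each $i$ there is an integer $k$ such that, with positive probability, $B_t$ exists and lies in $U_i$ for all $t\geq k$. By the Markov property at time $k$, Brownian motion on $U_i$ from some starting point has infinite lifetime with positive probability. This contradicts Proposition~\ref{Prop:Two}, so $\zeta<\infty$ almost surely.

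If $M$ is stochastically complete, it follows that $B_\zeta\in\partial M$ almost surely. Optional stopping then gives $f(x)=\E_x[f(B_\zeta)]$ for every bounded continuous $f$ on $M$ that is harmonic in the interior. Thus $M$ is parabolic. $\Box$

\medskip

A graph is embedded, and its normals lie in a hemisphere. If it is recurrent and has no boundary, then its Gauss map, which is a bounded holomorphic function in a suitable stereographic coordinate, is constant. If it is also metrically complete, it is then a plane. This gives Meeks's conjecture.

\begin{Cor}\label{Cor:Graph}
A metrically and stochastically complete minimal graph is either a plane or parabolic. In particular, this holds for every proper minimal graph.
\end{Cor}

\section{The meaning of completeness}\label{Sec:Example}

We now show that the last assertion of Theorem~\ref{Thm:Main} fails under metric completeness alone. The example is a multi-valued graph. We do not decide whether metric completeness alone suffices for the single-valued graphs of Corollary~\ref{Cor:Graph}.

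\begin{Prop}
There is an embedded, metrically complete minimal surface with non-empty smooth boundary and Gauss image in an open hemisphere that is not parabolic.
\end{Prop}

\emph{Proof:} Let $Z$ be planar Brownian motion from $0$, stopped at its exit time $T$ from the unit disk $\D$. We will construct a covering of a subdomain of $\D$ on which the lift of $Z$ travels infinitely far, embed it minimally, and cut out a complete piece. For a path $\gamma$ and a point $a$ off it, let $\theta_\gamma(a)$ be the total change of $\arg(z-a)$ along $\gamma$. This is continuous in $a$, and in $\gamma$ under uniform convergence. Write $C_\rho=\{|z|=\rho\}$.

\smallskip
\emph{Winding numbers.} Fix $\rho\in(0,1)$, let $S$ be the hitting time of $C_\rho$, and put $a=e^{i\epsilon}Z_S$ for small $\epsilon>0$. Almost surely $Z$ misses $a$. Let $\phi(z)=(z-a)/(1-\bar az)$. By conformal invariance, given the path up to time $S$, the change of $\arg\phi(Z_t)$ over $[S,T]$ has the Cauchy distribution with scale $c_\epsilon=-\log|\phi(Z_S)|$. The change of $\arg(1-\bar aZ_t)$ is at most $\pi$ in absolute value. So for each $k$,
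\[
\Prob\left(|\theta_Z(a)|\leq k\right)\leq\frac{2(k+\pi)}{\pi c_\epsilon}\longrightarrow0\quad\text{as }\epsilon\to0 .
\]
Hence $\theta_Z$ is almost surely unbounded on $C_\rho\setminus Z$. By Fubini's theorem, almost surely this holds for almost every $\rho$.

In contrast, if $\gamma$ is rectifiable, then $\theta_\gamma$ is bounded on $C_\rho\setminus\gamma$ for almost every $\rho$. Indeed, closing $\gamma$ with a segment changes $\theta_\gamma$ by at most $\pi$. The resulting loop meets almost every $C_\rho$ in a finite set, and its winding number is constant on each remaining arc.

\smallskip
\emph{The covering.} For a finite set $P\subset\D\setminus\{0\}$, let $\ell(P)$ be the infimum of the lengths of paths $\gamma$ in $\C\setminus P$ that start at $0$ and satisfy $|\theta_\gamma-\theta_Z|<1$ on $P$. This random variable increases with $P$. Fix $n\geq2$, and let $P$ increase to a countable dense subset $Q$ of the annulus $G_n=\{1-1/n<|z|<1\}$. Then $\ell(P)\to\infty$ almost surely. For if $\ell(P)$ stays bounded, the Arzel\`a--Ascoli theorem gives a rectifiable $\gamma$ with $|\theta_\gamma-\theta_Z|\leq1$ on $Q\setminus\gamma$, and so by continuity on $G_n\setminus(\gamma\cup Z)$. By the previous step, this has probability zero.

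We can therefore choose non-random finite sets $P_n\subset G_n$ with $\Prob(\ell(P_n)\leq n)\leq2^{-n}$, so that $\ell(P_n)\to\infty$ almost surely. Their union $\{a_1,a_2,\dots\}$ has no accumulation point in $\D$. Choose disjoint closed disks $D_k\subset\D\setminus\{0\}$ centered at $a_k$, with radii tending to zero so fast that $Z$ misses them all with probability at least $1/2$. Put $G=\D\setminus\bigcup D_k$. Let $N$ be the connected covering of $G$ in which a loop lifts to a loop exactly when it has winding number zero about every $a_k$. Fix $o\in N$ above $0$.

Suppose that $Z$ misses the disks, and let $\widehat Z$ be its lift from $o$. Any path from $o$ to $\widehat Z_t$ projects to a path $\gamma$ with $\theta_\gamma=\theta_{Z|[0,t]}$ at every $a_k$. For fixed $n$ and $t$ close to $T$, this gives $|\theta_\gamma-\theta_Z|<1$ on $P_n$, so $\gamma$ has length at least $\ell(P_n)$. Thus, with probability at least $1/2$, the distance from $o$ to $\widehat Z_t$ in the metric $|dz|$ tends to infinity as $t\to T$.

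\smallskip
\emph{The embedding.} We use the Weierstrass representation~\cite{Osserman}
\[
(x_1,x_2,x_3)=\operatorname{Re}\int_o\left(1-g^2,\ i(1+g^2),\ 2g\right)F\,dz
\]
with real parameters $t_k$ and the data
\[
g=\frac z2,\qquad F=1+i\sum_kt_kF_k,\qquad F_k=\frac{z-3a_k}{(z-a_k)^3}.
\]
The residues of $F_k$, $zF_k$ and $z^2F_k$ at $a_k$ are $0$, $1$ and $0$. Hence
\[
x_1+ix_2=\overline{\int F\,dz}-\int g^2F\,dz=\bar z-\frac{z^3}{12}+\sum_kt_k\psi_k(z),
\]
where each $\psi_k$ is single-valued and smooth on $\C\setminus\{a_k\}$, and so is Lipschitz on $\overline G$. Choose the $t_k>0$ linearly independent over $\mathbb{Q}$, and so small that $\sum t_k\sup_G|F_k|\leq1/2$ and $\sum t_k\operatorname{Lip}(\psi_k|_G)\leq1/2$.

Since $z^3/12$ has Lipschitz constant $1/4$ on $\D$, the map $x_1+ix_2$ is injective on $G$. Along a loop with winding numbers $n_k$ about the $a_k$, only finitely many of which are non-zero, $x_3$ changes by $-2\pi\sum n_kt_k$. So $x_3$ separates the points of each fiber of $N\to G$, and $N$ is embedded. Its metric $|F|(1+|g|^2)|dz|$ lies between $\frac12|dz|$ and $2|dz|$. Its Gauss image lies in an open hemisphere because $|g|<1/2$.

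\smallskip
\emph{A complete piece.} Let $d$ be the intrinsic distance from $o$ in $N$. Brownian motion $B_t$ on $N$ from $o$ is a time change of lifted planar Brownian motion. So there is an event of probability at least $1/2$ on which $d(B_t)\to\infty$ as $t\to\zeta$. On this event, the part of the path in the shell $\{j-1\leq d\leq j\}$ is compact for each $j\geq1$. Choose a non-random compact subset $K_j$ of the shell that contains this part, except on a subevent of probability at most $2^{-j-2}$. Then the whole path lies in $\bigcup K_j$ with probability at least $1/4$.

Take smooth functions $\chi_j\geq0$, equal to $1$ on $K_j$ and compactly supported in $\{d>j-2\}$. Let $c\in(0,1)$ be a regular value of the locally finite sum $\chi=\sum\chi_j$, and let $M$ be the component of $\{\chi\geq c\}$ containing $o$. Each set $M\cap\{d\leq j\}$ is compact, so $M$ is metrically complete. The surface $N$ is not, since a segment from $0$ to the nearest point of $\partial G$ lifts to a divergent path of finite length. Hence $M\neq N$, and $\partial M$ is non-empty.

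The probability of hitting $\partial M$ is a bounded harmonic function on $M$ with boundary values $1$, and its value at $o$ is at most $3/4$. Thus $M$ is not parabolic. $\Box$

\begin{thebibliography}{99}

\bibitem{CM}
T.~H. Colding and W.~P. Minicozzi~II, \emph{Distance between minimal surfaces and flows}, arXiv:2605.10589 (2026).

\bibitem{CKMR}
P.~Collin, R.~Kusner, W.~H. Meeks~III, and H.~Rosenberg, \emph{The topology, geometry and conformal structure of properly embedded minimal surfaces}, J. Differential Geom. \textbf{67} (2004), 377--393.

\bibitem{IPS}
D.~Impera, S.~Pigola, and A.~G. Setti, \emph{Global maximum principles and divergence theorems on complete manifolds with boundary}, arXiv:1303.2853 (2013).

\bibitem{IshiiLions}
H.~Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations \textbf{83} (1990), 26--78.

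\bibitem{LiWang}
P.~Li and J.~Wang, \emph{Finiteness of disjoint minimal graphs}, Math. Res. Lett. \textbf{8} (2001), 771--777.

\bibitem{LR}
T.~Lindvall and L.~C.~G. Rogers, \emph{Coupling of multidimensional diffusions by reflection}, Ann. Probab. \textbf{14} (1986), 860--872.

\bibitem{LP}
F.~J. L\'opez and J.~P\'erez, \emph{Parabolicity and Gauss map of minimal surfaces}, Indiana Univ. Math. J. \textbf{52} (2003), 1017--1026.

\bibitem{Neel}
R.~W. Neel, \emph{Brownian motion and the parabolicity of minimal graphs}, arXiv:0810.0669 (2008).

\bibitem{NeelMart}
R.~W. Neel, \emph{A martingale approach to minimal surfaces}, J. Funct. Anal. \textbf{256} (2009), 2440--2472; arXiv:0805.0556.

\bibitem{NeelArea}
R.~W. Neel, \emph{On parabolicity and area growth of minimal surfaces}, arXiv:1004.4544 (2010).

\bibitem{Osserman}
R.~Osserman, \emph{A survey of minimal surfaces}, second ed., Dover, New York, 1986.

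\bibitem{Weitsman}
A.~Weitsman, \emph{A note on the parabolicity of minimal graphs}, available at \texttt{www.math.purdue.edu/\textasciitilde weits/parabolic4.pdf}.

\end{thebibliography}

\end{document}
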